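\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Higgs}{\mathrm{Higgs}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Yy}{\mathcal{Y}}

\title[Generic finiteness of the Hitchin map]{Stable bundles\\ and generic finiteness of the Hitchin map}
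\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a stable vector bundle on a smooth complex projective curve $X$ of genus $g\geq 3$. Pauly and Pe\'on-Nieto showed that the restriction of the Hitchin map to $H^0(X,\End(E)\otimes K)$ is finite exactly when $E$ is very stable. We determine, in every rank and on every such curve, the stable bundles for which this map is generically finite. In particular, it is generically finite for all stable bundles of rank $n\geq 2$ if and only if $n\leq g$ and $X$ is neither hyperelliptic nor bielliptic.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth connected projective curve over $\CC$ of genus $g\geq 3$, with canonical bundle $K$. We write $\Higgs_X(n,d)$ for the moduli space of semi-stable Higgs bundles of rank $n\geq 2$ and degree $d$. The characteristic polynomial defines the Hitchin map
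$$h:\Higgs_X(n,d)\longrightarrow \HH=\bigoplus_{i=1}^n H^0(X,K^i),$$
which is proper \cite{Ni}. For a stable bundle $E$, the space $V=H^0(X,\End(E)\otimes K)$ of its Higgs fields lies in $\Higgs_X(n,d)$ and has the same dimension as $\HH$. Let $h_V:V\to\HH$ be the restriction of $h$.

C. Pauly and A. Pe\'on-Nieto \cite{PP} proved that four conditions are equivalent: $E$ is very stable, that is, it has no non-zero nilpotent Higgs field; $V$ is closed; $h_V$ is proper; $h_V$ is quasi-finite. The map $h_V$ is then finite and surjective. Their theorem was extended to principal bundles by H. Zelaci \cite{Z} and to other fixed points of the $\CC^*$-action by T. Hausel and N. Hitchin \cite{HH}.

When $E$ is not very stable, these properties may still hold over a dense open subset of $\HH$. In rank two C. Nollau \cite[Question 1.1]{No} asked whether $h_V$ is dominant for every stable $E$. He proved this for the general bundle in each component of the divisor of bundles which are not very stable. He also proved that on a non-hyperelliptic curve every stable bundle of rank two has a Higgs field with smooth spectral curve. We answer the question for all stable bundles of all ranks.

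Let $\End_0(E)$ be the bundle of traceless endomorphisms. We call a stable bundle $E$ of rank $n$ \emph{exceptional} if one of the following holds.
\begin{enumerate}
\item[(a)] There is an exact sequence $0\to A\to E\to B\to 0$ of non-zero bundles whose class $e$ satisfies $\Ext^1(B,A)=\Hom(A,A)\cdot e+e\cdot\Hom(B,B)$.
\item[(b)] $E\cong f^*F\otimes L$, where $f:X\to C$ is a double cover of an elliptic curve, $F$ is a bundle on $C$ and $L$ is a line bundle on $X$.
\item[(c)] $X$ is hyperelliptic, with hyperelliptic line bundle $G$, and $h^0(\End_0(E)\otimes G)\geq n^2-1$.
\item[(d)] $X$ is hyperelliptic and has a Weierstrass point at which every $\phi\in V$ has a multiple eigenvalue.
\end{enumerate}
Condition (a) is equivalent to the existence of a non-zero proper subbundle preserved by all $\phi\in V$ (Proposition \ref{rigid}). Our main result is the following.

\begin{theorem}\label{main}
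Let $E$ be a stable bundle of rank $n\geq2$ on $X$. The following are equivalent.
\begin{enumerate}
\item $E$ is not exceptional.
\item $h_V$ is dominant.
\item $h_V$ is finite and surjective over a dense open subset of $\HH$.
\item For some open $U\subset\HH$, the set $V\cap h^{-1}(U)$ is non-empty and closed in $h^{-1}(U)$.
\item The general spectral curve carries a line bundle with direct image $E$.
\end{enumerate}
\end{theorem}

The main difficulty is that $\End(E)\otimes K$ need not be generated by its sections at any point of $X$. We use instead that the values of the Higgs fields at a general point form a coisotropic space of matrices for the trace form. Outside the exceptional cases this makes the generic spectral curve $S$ of the family $V$ smooth, and it controls the divisors on $S\times S$. If $h_V$ were not dominant, its fibres would produce an endomorphism of $\Jac(S)$ that none of these divisors can induce.

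Several ingredients have precedents. Eigenlines in $\PP(E)$ and residues are used in rank two in \cite[\S3]{Hi} and \cite[\S3]{No}. Lemma \ref{abelian} is an instance of the principle that a Lagrangian meets the fibres of an integrable system in translates of subtori \cite{KV,HS}. The computation of endomorphisms is analogous to the theorem of C. Ciliberto and G. van der Geer on hyperplane sections of a surface \cite{CG}. The obstruction in case (c) is the one W. Sawin noticed for the trivial bundle, see \cite[\S1]{No}.

The theorem gives the exact range in which stability alone suffices.

\begin{corollary}\label{cor}
Fix $n\geq 2$. The map $h_V$ is dominant for all stable bundles of rank $n$ and arbitrary degree if and only if $n\leq g$ and $X$ is neither hyperelliptic nor bielliptic.

If $X$ is neither hyperelliptic nor bielliptic and $E$ is stable of any rank, then $h_V$ is dominant if and only if some $\phi\in V$ has an integral spectral curve.
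\end{corollary}

We do not settle the case of genus two. There (c) holds for every stable bundle, so the statement has to be different. We also do not know whether (d) can occur without (a) or (c).

\section{Preliminaries}

We begin with linear algebra. Let $W\subset\End(\CC^n)$ be a linear subspace, $W_0$ its traceless part, and $N=W^\perp$ its orthogonal for the form $\tr(MM')$. We call $W$ \emph{admissible} if it contains the identity $I$ and $N$ is isotropic. The elements of $N$ are then traceless. We call $W$ \emph{irreducible} if its elements have no common invariant subspace other than $0$ and $\CC^n$.

For a vector $v$ and a covector $w$ we regard $v\otimes w$ as an endomorphism, so that $\tr((v\otimes w)M)=w(Mv)$. For $v\neq0$ put
$$W(v)=\{M\in W: Mv\in\CC v\},\qquad R(v)=\{w: v\otimes w\in N\}.$$
If $W$ is admissible, $W(v)$ has codimension $n-1-\dim R(v)$ in $W$. We say that $v$ is \emph{ordinary} if $R(v)=0$. This is an open condition. Let
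$$\Kk=\{(M,[v])\in W\times\PP^{n-1}: M\in W(v)\},$$
and let $\Kk^m\subset\Kk$ be the closed subset where the eigenvalue of $v$ is a multiple root of the characteristic polynomial of $M$.

\begin{lemma}\label{simple}
Let $W$ be admissible. For every $v\neq 0$, the general $M\in W(v)$ has a simple eigenvalue at $v$. The set $\Kk$ has pure dimension $\dim W$, the subset $\Kk^m$ is nowhere dense in it, and the general $M\in W$ has $n$ distinct eigenvalues.
\end{lemma}

\begin{proof}
We have $W(v)=F\oplus\CC I$ with $F=\{M\in W:Mv=0\}$. Choose $M\in F$ for which the multiplicity $m$ of the eigenvalue $0$ is minimal, and let $P$ be the corresponding spectral projector. For $M'\in F$ and small $t$, the $m$ eigenvalues of $M+tM'$ near $0$ all vanish. The derivative of their sum at $t=0$ is $\tr(PM')$. So the linear form $\tr(P\,\cdot)$ on $W$ vanishes on $F$, and it factors through $M'\mapsto M'v$. Hence $r=P-v\otimes w\in N$ for some $w$. From $\tr r=0$ we get $w(v)=m$. As $Pv=v$,
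$$0=\tr r^2=m-2m+m^2,$$
so $m=1$. Therefore $\Kk\setminus\Kk^m$ is dense in every fibre of $\Kk\to\PP^{n-1}$, hence in $\Kk$. It is \'etale over $W$, and the remaining assertions follow.
\end{proof}

\begin{lemma}\label{normal}
Let $W$ be admissible and irreducible.
\begin{enumerate}
\item The set $\mathcal{R}=\{([v],[w]): v\otimes w\in N\}$ has dimension at most $n-3$. It is empty if $n=2$.
\item $\Kk$ is irreducible, and the eigenvectors of a general $M\in W$ are ordinary.
\item The hypersurface $\Sigma(W)=\{(M,\lambda):\det(\lambda-M)=0\}\subset W\times\CC$ is integral and normal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathcal{R}_1$ be an irreducible component. By isotropy, $w(v')w'(v)=0$ on $\mathcal{R}_1\times\mathcal{R}_1$. One of the two factors vanishes identically, and by symmetry so does the other. Hence $\mathcal{R}_1\subset\PP(A)\times\PP(A^\perp)$, where $A$ is the span of the vectors $v$ occurring in $\mathcal{R}_1$. This product has dimension $n-2$. Equality would give $A\otimes A^\perp\subset N$, which says that $A$ is invariant.

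(2) Let $Z$ be the image in $\PP^{n-1}$ of a component of $\Kk$, and let $j=\dim R(v)$ for general $[v]\in Z$. The component is the closure of the vector bundle with fibres $W(v)$ over a dense open subset of $Z$. By Lemma \ref{simple}, $\dim Z+j=n-1$. If $j>0$, then $\dim\mathcal{R}\geq n-2$, against (1). So $j=0$ and $Z$ is dense in $\PP^{n-1}$, and there is only one component. The closed subset $\Kk^s\subset\Kk$ where $v$ is not ordinary is proper, so it does not dominate $W$.

(3) The hypersurface is irreducible by (2) and reduced by Lemma \ref{simple}. We show that its singular locus has dimension at most $\dim W-2$. The points with $\dim\ker(\lambda-M)\geq2$ have positive-dimensional fibres in $\Kk^m$, so they satisfy this bound. At any other point $\adj(\lambda-M)=v\otimes w\neq0$, where $v$ is the eigenvector, and the point is singular only if $v\otimes w\in N$. It then comes from $\Kk^m\cap\Kk^s$. Now $\Kk^s$ is a union of fibres $W(v)$, so $\Kk^m\cap\Kk^s$ is nowhere dense in $\Kk^s$ by Lemma \ref{simple}. Its dimension is thus at most $\dim W-2$.
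\end{proof}

Normality forces linear relations between eigenvalues. Let $W,W'\subset\End(\CC^n)$ be admissible and irreducible, and let $M:\Lambda\to W_0$ and $M':\Lambda\to W'_0$ be linear surjections from a vector space $\Lambda$. Let $\Lambda^\circ$ be the open set of those $\phi$ for which each of $M(\phi)$ and $M'(\phi)$ has distinct eigenvalues. The triples $(\phi,\lambda,\lambda')$, with $\lambda$ an eigenvalue of $M(\phi)$ and $\lambda'$ one of $M'(\phi)$, form an \'etale cover
\begin{equation}\label{cover}
Y\longrightarrow\Lambda^\circ
\end{equation}
of degree $n^2$. We denote the spectral projectors of $M(\phi)$ and $M'(\phi)$ by $P_\lambda$ and $P'_{\lambda'}$.

\begin{lemma}\label{relation}
Fix a connected component of $Y$, and write $\lambda\sim\lambda'$ if $(\phi,\lambda,\lambda')$ belongs to it. Each $\lambda$ and each $\lambda'$ has the same number $k$ of partners. There is a constant $c\in\CC$ such that, for all $\phi\in\Lambda^\circ$ and all $\lambda$,
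\begin{equation}\label{rel}
\sum_{\lambda'\sim\lambda}\tr\big(P'_{\lambda'}M'(\psi)\big)=c\,\tr\big(P_\lambda M(\psi)\big)\qquad\text{for all }\psi\in\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
The cone $\Sigma=\{(\phi,\lambda):\det(\lambda-M(\phi))=0\}$ differs from $\Sigma(W)$ only by affine space factors, so it is irreducible and normal. By irreducibility, the number of partners of $\lambda$ is constant. The same holds for $\lambda'$, and counting pairs shows that the two numbers agree.

The function $\sum_{\lambda'\sim\lambda}\lambda'$ on $\Sigma$ is rational, integral over $\CC[\Lambda]$ and homogeneous of degree one. By normality it is regular, so it equals $c\lambda+l(\phi)$ with $l$ linear. Summing over $\lambda$ gives $l=0$, because $M(\phi)$ and $M'(\phi)$ are traceless. Differentiating in the direction $\psi$ gives \eqref{rel}.
\end{proof}

\begin{lemma}\label{transitive}
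Let $W$ be admissible and irreducible, and assume that $\tr(r_1r_2r_3)=0$ for all $r_i\in N$. Take $\Lambda=W_0$ and $M=M'=\mathrm{id}$. Then the subset $\{\lambda\neq\lambda'\}$ of $Y$ is connected.
\end{lemma}

\begin{proof}
Take a component of this subset and fix $\phi\in\Lambda^\circ$. Identify the algebra spanned by the projectors of $\phi$ with $\CC^n$, with unit $\mathbf{1}$, and put $\Nn=N\cap\CC^n\subset\mathbf{1}^\perp$. Let $\Theta$ be the matrix, with entries $0$ and $1$, of the relation $\sim$. Let $J$ be the matrix with all entries $1$. By \eqref{rel}, the rows of
$$\Xi=\Theta-cI-\tfrac{k-c}{n}J$$
lie in $\Nn$. If $c$ is real, these rows are real and isotropic, hence zero. All off-diagonal entries of $\Theta$ are then equal, and the lemma follows.

Suppose that $c$ is not real. Then $\Xi-\overline{\Xi}=(\bar c-c)(I-J/n)$ has rank $n-1$, so $\Nn+\overline{\Nn}=\mathbf{1}^\perp$ and $2\dim\Nn\geq n-1$. The inclusion $\Nn\oplus\CC\mathbf{1}\subset\Nn^\perp$ is therefore an equality. The hypothesis gives $\Nn\cdot\Nn\subset\Nn^\perp$, so $\Nn\oplus\CC\mathbf{1}$ is a subalgebra of $\CC^n$. It is thus spanned by idempotents and stable under complex conjugation. Hence $\Nn=\overline{\Nn}=\mathbf{1}^\perp$, which is not isotropic.
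\end{proof}

\begin{lemma}\label{jordan}
Let $W$ be admissible and irreducible. If $W$ contains the spectral projectors of its general element, then $W=\End(\CC^n)$.
\end{lemma}

\begin{proof}
The space $W$ is closed under squaring, hence under $M\circ M'=MM'+M'M$. Since $\tr((M\circ r)M')=\tr(r(M\circ M'))$, we get $W\circ N\subset N$. Let $P_1,\dots,P_n$ be the projectors of a general element, and write $r\in N$ as a matrix $(r_{ij})$ in the corresponding eigenbasis. Then $r_{ii}=\tr(P_ir)=0$. For $i\neq j$ the element
$$P_i\circ(P_j\circ r)=P_irP_j+P_jrP_i$$
lies in $N$, so $r_{ij}r_{ji}=0$ by isotropy. This element therefore has the form $v\otimes w$, with $v$ in the eigenbasis. By Lemma \ref{normal}(2) it vanishes. So $N=0$.
\end{proof}

We return to the stable bundle $E$. We have $V=V_0\oplus H^0(K)$, where $V_0=H^0(\End_0(E)\otimes K)$ has dimension $(n^2-1)(g-1)$. Near any point $x$ under consideration we choose a coordinate $z$ centred at $x$ and trivialize $K$ by $dz$. Let $W_x\subset\End(E_x)$ be the space of values $\phi(x)$ of the $\phi\in V$, and let $N_x=W_x^\perp$. Since $K$ has no base point, $W_x$ contains the identity.

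Let $x_i$ be distinct points and $r_i\in\End(E_{x_i})$. By Serre duality, $\sum_i\tr(r_i\phi(x_i))=0$ for all $\phi\in V$ if and only if there is a section $u$ of $\End(E)(\sum_i x_i)$ with polar part $r_i/z_i$ at each $x_i$. We call the $r_i$ the \emph{residues} of $u$.

We call a subbundle of $E$ \emph{invariant} if it is non-zero, proper and preserved by all $\phi\in V$. We call a point $x$ \emph{good} if $W_x$ satisfies the hypotheses of Lemma \ref{transitive}.

\begin{lemma}\label{good}
The space $W_x$ is admissible unless $X$ is hyperelliptic and $x$ is a Weierstrass point. If $E$ has no invariant subbundle, all but finitely many points are good.
\end{lemma}

\begin{proof}
Let $r_i\in N_x$ be the residue of $u_i\in H^0(\End(E)(x))$. The function $\tr(u_1\cdots u_m)$ lies in $H^0(\Oo(mx))$, and its coefficient of $z^{-m}$ is $\tr(r_1\cdots r_m)$. So this trace vanishes if $h^0(\Oo(mx))=1$. For $m=2$ this proves the first assertion. For $m=3$ it applies to all but finitely many $x$, since $g\geq3$.

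It remains to prove irreducibility. Trivialize $K$ at the generic point $\xi$ of $X$. Then $E_\xi$ is a simple module over the $\CC(X)$-algebra generated by $V$. If the commutant is $\CC(X)$, this algebra is $\End(E_\xi)$, so $W_x$ generates $\End(E_x)$ for almost all $x$. Otherwise the commutant, which is a division algebra, contains a non-scalar semisimple element $a$. For general $x$ the space $N_x$ then contains the orthogonal of the centralizer of $a(x)$. The trace form is non-degenerate on this non-zero space, a contradiction.
\end{proof}

\begin{proposition}\label{rigid}
Let $0\to A\to E\to B\to0$ be an exact sequence of non-zero bundles, with class $e$. Then $A$ is invariant if and only if $\Ext^1(B,A)=\Hom(A,A)\cdot e+e\cdot\Hom(B,B)$.
\end{proposition}

\begin{proof}
Let $\mathcal{P}\subset\End(E)$ be the subbundle of endomorphisms preserving $A$. By the cohomology sequence of
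$$0\to B^*\otimes A\to\mathcal{P}\to\End(A)\oplus\End(B)\to0,$$
the condition on $e$ says that $H^1(B^*\otimes A)\to H^1(\mathcal{P})$ is zero. If it holds, then $H^1(B^*\otimes A)\to H^1(\End(E))$ is zero. So is its dual $V\to H^0(A^*\otimes B\otimes K)$, and $A$ is invariant.

Conversely, let $A$ be invariant, so that $(B^*\otimes A)_x\subset N_x$ for all $x$. Let $u\in H^0(\End(E)(y))$ have residue $r\in(B^*\otimes A)_y$. Take a general point $x$ and any $u_1\in H^0(\End(E)(x))$ with residue $r_1\in(B^*\otimes A)_x$. Since $h^0(\Oo(x+y))=1$, the function $\tr(uu_1)$ is constant, so $\tr(u(x)r_1)=0$. Thus $u(x)$ preserves $A_x$, and $u$ is a section of $\mathcal{P}(y)$. The class of the polar part $r/z$ in $H^1(B^*\otimes A)$ therefore maps to zero in $H^1(\mathcal{P})$. As $y$ and $r$ vary, these classes span $H^1(B^*\otimes A)$.
\end{proof}

Finally we recall the spectral correspondence \cite{BNR}. The general spectral curve is smooth, and smooth spectral curves are connected of genus $\dim\HH$. Let $V^\circ\subset V$ be the open set of those $\phi$ whose spectral curve $\pi:S\to X$ is smooth. For such $\phi$ we have $E=\pi_*L_\phi$ for a line bundle $L_\phi$ on $S$, and $\phi$ is multiplication by the tautological form $\lambda\in H^0(\pi^*K)\subset H^0(K_S)$.

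After a polynomial change of coordinates on $\HH$ we have $h_V(\phi)=(\frac1i\tr\phi^i)_i$. The action $\iota:\pi_*\Oo_S=\bigoplus_{i=0}^{n-1}K^{-i}\to\End(E)$ is given by the powers of $\phi$. So the differential $\psi\mapsto(\tr\phi^{i-1}\psi)_i$ of $h_V$ is the Serre dual
$$V\longrightarrow H^0(K_S)\cong\HH$$
of $H^1(\iota):H^1(\Oo_S)\to H^1(\End(E))$. The isomorphism $H^0(K_S)\cong\HH$ depends only on the spectral curve. Let $T_\phi\subset H^0(K_S)$ be the image of this differential. Taking $\psi$ scalar and $\psi=\phi$, we see that
\begin{equation}\label{contains}
\pi^*H^0(K)\oplus\CC\lambda\subset T_\phi.
\end{equation}

\begin{lemma}\label{abelian}
Assume $V^\circ\neq\emptyset$. Let $\Bbbk=\CC(V)$, let $\phi$ be the generic point of $V$, and let $S$ be its spectral curve, defined over $\Bbbk$. There is an endomorphism of $\Jac(S)$, defined over $\Bbbk$, whose action on $H^0(K_S)$ has kernel $T_\phi$.
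\end{lemma}

\begin{proof}
By generic smoothness, the closure of $h_V(V)$ has a smooth dense open subset $\HH'\subset h_V(V^\circ)$ over which $h_V$ is smooth. Let $b\in\HH'$ be a closed point with spectral curve $S_b$. The fibre $V_b$ is smooth, and $T_\psi=T$ is the same for all $\psi\in V_b$, namely the tangent space of $\HH'$ at $b$. Its annihilator $T^\perp\subset H^1(\Oo_{S_b})$ has dimension $\dim V_b$.

The morphism $V_b\to\Pic(S_b)$, $\psi\mapsto L_\psi$, is injective because $E$ is simple. Its differential takes values in $\ker H^1(\iota)=T^\perp$, because $\pi_*L_\psi$ is constant. So the image of a connected component of $V_b$ lies in a coset of $\exp(T^\perp)$ and contains an open piece of that coset. The Zariski closure of the subgroup $\exp(T^\perp)$ therefore has dimension $\dim T^\perp$. Hence $T^\perp$ is the Lie algebra of an abelian subvariety.

The field $\overline{\Bbbk}$ is isomorphic to $\CC$, so after extending scalars this applies to $b=h_V(\phi)$. The resulting abelian subvariety is determined by its Lie algebra, so it is defined over $\Bbbk$. By Poincar\'e reducibility it is the image of an endomorphism defined over $\Bbbk$, and this endomorphism has the required property.
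\end{proof}

\section{Proof of Theorem \ref{main}}

The equivalence of (2) and (5) is the spectral correspondence. Since $\dim V=\dim\HH$, (2) implies (3). If $h_V$ is finite over $U$, then $V\cap h^{-1}(U)\to h^{-1}(U)$ is proper, so (3) implies (4). Under (4) the map $h_V$ is proper and affine over $U$, hence finite, and (2) follows by comparing dimensions.

To compare (1) and (2), consider the subsheaf of $\End_0(E)\otimes K$ generated by $V_0$. It is a locally free quotient of $V_0\otimes\Oo$, so it defines a morphism $\gamma$ from $X$ to a Grassmannian. For all but finitely many $x$,
$$\gamma(x)=V_0(-x):=\{\phi\in V_0:\phi(x)=0\}.$$
We prove three statements, which together give the theorem.
\begin{enumerate}
\item[$i)$] If $E$ is exceptional, $h_V$ is not dominant.
\item[$ii)$] If $\gamma$ is not birational onto its image, $E$ satisfies (b) or (c).
\item[$iii)$] If $\gamma$ is birational onto its image and $E$ satisfies neither (a) nor (d), $h_V$ is dominant.
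\end{enumerate}
We put $\delta=n^2-1$.

\medskip
\noindent\emph{Proof of $i)$.} In case (a) no $\phi\in V$ has an integral spectral curve, by Proposition \ref{rigid}. In case (d) all discriminants vanish at a fixed point. In the other two cases it suffices to show that the $\tr\phi^2$, for $\phi\in V_0$, lie in a proper subspace of $H^0(K^2)$.

In case (b) write $f_*\Oo_X=\Oo\oplus R^{-1}$, so that $K=f^*R$ and $\deg R=g-1$. The bundle $F$ is simple, so $V_0=f^*H^0(\End_0(F)\otimes R)$. Hence $\tr\phi^2\in f^*H^0(R^2)$, a space of dimension $2g-2<3g-3$.

In case (c) let $f:X\to\PP^1$ be the double cover. The summands of $f_*\End_0(E)$ have negative degree, and at least $\delta$ of them have degree $-1$. After twisting by $\Oo(g-1)$, these account for all $\delta(g-1)$ dimensions of $V_0$. So $V_0$ is spanned by products $su$ with $s\in f^*H^0(\Oo(g-2))$ and $u\in H^0(\End_0(E)\otimes G)$. As $H^0(G^2)=f^*H^0(\Oo(2))$, we get $\tr\phi^2\in f^*H^0(\Oo(2g-2))$. This space has dimension $2g-1<3g-3$.

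\medskip
\noindent\emph{Proof of $ii)$.} The map $\gamma$ is not constant, since $\dim V_0>\delta$. So it factors through a map $f:X\to C$ of degree $m\geq2$ onto a smooth curve. On $C$ we obtain a globally generated bundle $\Ww$ with
$$f^*\Ww\subset\End_0(E)\otimes K,\qquad \rk\Ww\leq\delta,\qquad h^0(\Ww)\geq\delta(g-1).$$
The bundle $\End_0(E)$ is semi-stable of degree $0$ and has no sections. The Harder--Narasimhan slopes $\mu$ of $\Ww$ thus satisfy $0\leq\mu\leq(2g-2)/m\leq g-1$.

Suppose $g(C)\geq2$. By Riemann--Roch and Clifford's theorem for semi-stable bundles \cite[Theorem 2.1]{BGN}, a semi-stable bundle of slope $\mu\geq0$ has $h^0/\rk\leq\max(\mu/2+1,\ \mu+1-g(C))$. This forces $g=3$, $m=2$, and $\Ww$ of rank $\delta$ and slope $2$. Then $f$ is \'etale, $g(C)=2$ and $f^*\Ww=\End_0(E)\otimes K$. Since $\chi(\Ww)=\delta<h^0(\Ww)$, there is a non-zero map $\Ww\to K_C$. It pulls back to a non-zero map $\End_0(E)\to\Oo$, which is impossible.

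Suppose $g(C)=1$. Now $h^0/\rk\leq\max(\mu,1)$ for semi-stable bundles. So $m=2$, and $\Ww$ is semi-stable of rank $\delta$ and slope $g-1$. Thus $f^*\Ww=\End_0(E)\otimes K$. With $R$ as above, $\End(E)=f^*\mathcal{A}$, where $\mathcal{A}=\Oo\oplus(\Ww\otimes R^{-1})$ is semi-stable of degree $0$. As $\Hom(\mathcal{A}\otimes\mathcal{A},\mathcal{A}\otimes R^{-1})=0$, the multiplication of $\End(E)$ descends and makes $\mathcal{A}$ an Azumaya algebra. By Tsen's theorem $\mathcal{A}=\End(F)$ for some bundle $F$. Hence (b) holds.

Suppose $C=\PP^1$. Every summand of $\Ww$ has degree at most $g-2$. This is clear for $m\geq3$, and for $m=2$ a summand of degree $g-1$ would give a section of $\End_0(E)$. So $\Ww=\Oo(g-2)^{\oplus\delta}$, and
$$\Oo^{\oplus\delta}\subset\End_0(E)\otimes\eta,\qquad \eta=K\otimes f^*\Oo(2-g).$$
If $m=2$, then $\eta=G$ and (c) holds. Otherwise $(g,m)$ is $(3,4)$, $(4,3)$ or $(3,3)$. In the first two cases $\deg\eta=0$, so $\End_0(E)\cong(\eta^{-1})^{\oplus\delta}$. The Lie bracket then gives a non-zero map $\eta^{-2}\to\eta^{-1}$, so $\eta$ is trivial, against the simplicity of $E$. In the last case $X$ is not hyperelliptic, and $\eta=\Oo(p)$ for a point $p$ by Riemann--Roch. Taking residues gives $\dim N_p\geq\delta$, which contradicts Lemma \ref{good}.

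\medskip
\noindent\emph{Proof of $iii)$.} This takes the rest of the section. We assume the hypotheses of $iii)$ and suppose, for a contradiction, that $h_V$ is not dominant. By Proposition \ref{rigid} and Lemma \ref{good}, all but finitely many points of $X$ are good.

\begin{proposition}\label{smooth}
The set $V^\circ$ is non-empty.
\end{proposition}

\begin{proof}
Consider the universal spectral curve, a hypersurface in the product of $V$ with the total space of $K$. Its fibre over $x\in X$ is the product of $\Sigma(W_x)$ with a vector space. By Lemma \ref{normal}(3), its singular points lying over good points form a set of dimension at most $(\dim V-2)+1$. At each of the finitely many other points of $X$, the general $\phi$ has distinct eigenvalues, by Lemmas \ref{good} and \ref{simple} and the failure of (d). So the singular locus does not dominate $V$, and generic smoothness applies.
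\end{proof}

Let $\Ss\to V^\circ$ be the family of spectral curves. The variety $\Yy=\Ss\times_{V^\circ}\Ss$ is smooth and irreducible of dimension $\dim V+2$. Let $\PP(E)$ be the bundle of lines in $E$. The eigenspace at a smooth point of a spectral curve is a line, so we have a morphism $\varepsilon:\Ss\to\PP(E)$. It is dominant by Lemma \ref{normal}(2). It identifies $\Ss$ with the variety of pairs $(\phi,[v])$, where $\phi\in V^\circ$ and $v$ is an eigenvector of $\phi$.

Let $\zeta=([v],[v'])\in\PP(E)\times\PP(E)$ lie over two distinct points $x,y$. Let $R_\zeta$ be the space of pairs of covectors $(w,w')$ with $w(v)=w'(v')=0$ and
\begin{equation}\label{dep}
w(\phi(x)v)+w'(\phi(y)v')=0\qquad\text{for all }\phi\in V.
\end{equation}
The Higgs fields having $v$ and $v'$ as eigenvectors form a subspace of $V$ of codimension $2n-2-\dim R_\zeta$. Let $\Omega$ be the open set where $x\neq y$ and $R_\zeta=0$, and let $\Yy_\Omega$ be its preimage under $\varepsilon\times\varepsilon$. Then $\Yy_\Omega$ is an open subset of a vector bundle over $\Omega$.

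We call an irreducible closed subset of $\Yy$ \emph{horizontal} if it dominates $\Ss$ under both projections.

\begin{proposition}\label{moving}
Let $\Gamma$ be a horizontal irreducible component of $\Yy\setminus\Yy_\Omega$ of codimension at most one in $\Yy$. Then $\Gamma$ does not dominate $X\times X$. In particular, $\Yy_\Omega$ is non-empty.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ dominates $X\times X$. The image of $\Gamma$ in $\PP(E)\times\PP(E)$ dominates both factors. So its closure has a dense open subset $Z$ on which $x,y$ are distinct good points, $v,v'$ are ordinary, and $j=\dim R_\zeta\geq1$ is constant. As $v,v'$ are ordinary, a non-zero $(w,w')\in R_\zeta$ has $w\neq0$ and $w'\neq0$. We have
$$\dim V+1\leq\dim\Gamma\leq\dim Z+\dim V-(2n-2-j).$$
Hence the projective bundle $\mathcal{U}\to Z$ with fibres $\PP(R_\zeta)$ is irreducible of dimension at least $2n-2$.

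Let $\mathcal{C}$ be an irreducible component of the fibre of $\mathcal{U}$ over $(x,y)\in X\times X$. Then $\dim\mathcal{C}\geq2n-4$. Let $a$ and $b$ be the dimensions of the spans of the vectors $v$ and of the covectors $w$ occurring in $\mathcal{C}$. The geometric components of the generic fibre are conjugate. So, for $(x,y)$ in a dense open set $O$, the numbers $a,b$ and the dimension of the image of $\mathcal{C}$ in $\PP(E_x)$ depend neither on $(x,y)$ nor on $\mathcal{C}$. The image of $\mathcal{U}$ in $\PP(E)\times X$ has dimension at least $n$, so that of $\mathcal{C}$ in $\PP(E_x)$ has dimension at least $n-2$. Thus $a\geq n-1$.

Take $x$ general. The system $|K-x|$ has positive dimension, $x$ is not a base point of it, and its moving part has degree at least $2$. So some $\omega\in H^0(K)$ has a simple zero at $x$ and vanishes at two further distinct points $y,y_1$ with $(x,y),(x,y_1)\in O$. Let $\mathcal{C},\mathcal{C}_1$ be components over these two pairs. By \eqref{dep}, a point of $\mathcal{C}\times\mathcal{C}_1$ gives sections $u$ of $\End(E)(x+y)$ and $u_1$ of $\End(E)(x+y_1)$, with residues $v\otimes w$ and $v_1\otimes w_1$ at $x$. The form $\tr(uu_1)\,\omega$ is holomorphic away from $x$. Its residue at $x$ vanishes, which means
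$$w(v_1)\,w_1(v)=0.$$
One factor vanishes identically on $\mathcal{C}\times\mathcal{C}_1$, so $a+b\leq n$. Therefore $b=1$.

So for general $(x,y)$ the class $[w]$ is constant on $\mathcal{C}$, and by symmetry so is $[w']$. It follows that $j=1$ and, by dimension, that $\mathcal{C}$ is dense in $\PP(\ker w)\times\PP(\ker w')$. Fixing a general $v'$ in \eqref{dep}, we see that the linear map
$$\ker w\longrightarrow V^*,\qquad v\longmapsto\big(\phi\mapsto w(\phi(x)v)\big)$$
has rank one. So $\{v:v\otimes w\in N_x\}$ has dimension $n-2$. For general $x$, the hyperplanes $\PP(\ker w)$ obtained by varying $y$ and $\mathcal{C}$ cover a dense subset of $\PP(E_x)$, so there are infinitely many of them. If $n\geq3$, the set $\mathcal{R}$ attached to $W_x$ then has dimension at least $n-2$. This contradicts Lemma \ref{normal}(1).

There remains the case $n=2$. At a good point the elements of $N_x$ are nilpotent, so $N_x=0$ by Lemma \ref{normal}(1). Hence the rational map
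$$\PP(E)\dashrightarrow\PP(V_0^*)=\PP^{3g-4},\qquad [v]\longmapsto\big(\phi\mapsto\phi(x)v\wedge v\big)$$
embeds the fibre over a good point $x$ as a conic $Q_x$. The closure $\Pi$ of its image is non-degenerate, so it is a surface of degree at least $3g-5\geq4$. By \eqref{dep}, two general conics $Q_x,Q_y$ meet at a general point of $\Pi$. On a desingularization of $\Pi$, let $Q$ be the numerical class of their strict transforms and $H$ the hyperplane class. Then $H\cdot Q=2$ and $Q^2\geq1$. The Hodge index theorem gives $H^2=4$, $g=3$ and $H\equiv2Q$. So $\Pi\subset\PP^5$ is a surface of minimal degree which is not covered by lines. By del Pezzo's theorem it is the Veronese surface.

Thus $V_0$ is the space of quadratic forms on $\CC^3$, each $Q_x$ is the image of a line $l_x\subset\PP^2$, and $V_0(-x)$ consists of the forms vanishing on $l_x$. Since $\gamma$ is birational onto its image, so is $x\mapsto l_x$. Hence there are six good points $x_i$ such that the $l_{x_i}$ lie on no conic of the dual plane. Both $\det\phi(x)$ and $\adj(\phi)(l_x)$ are non-zero constant multiples of the discriminant of the restriction of $\phi$ to $l_x$. So $\phi\mapsto(\det\phi(x_i))_i$ is the adjugate map on symmetric $3\times3$ matrices followed by a linear isomorphism, and it is dominant. Therefore $\det:V_0\to H^0(K^2)\cong\CC^6$ is dominant. So is $h_V$, contrary to our assumption.
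\end{proof}

\begin{proposition}\label{fixed}
Let $D\subset X\times X$ be an irreducible curve dominating both factors. Its preimage in $\Yy$ has exactly two irreducible components if $D$ is the diagonal, and it is irreducible otherwise.
\end{proposition}

\begin{proof}
The map $\Yy\to V^\circ\times X\times X$ is finite and flat, so each component of the preimage maps onto $V^\circ\times D$. Fix a general $(x,y)\in D$. Consider the cover \eqref{cover} for $\Lambda=V_0$, $M(\phi)=\phi(x)$ and $M'(\phi)=\phi(y)$. Distinct components of the preimage give disjoint non-empty unions of components of $Y$. If $D$ is the diagonal, the claim follows from Lemma \ref{transitive}.

Let $x\neq y$ and suppose that $Y$ is disconnected. Apply Lemma \ref{relation} to a component, so that $0<k<n$. By \eqref{rel} there is a section $u$ of $\End(E)(x+y)$ with residues
$$r=c\Big(P_\lambda-\frac1nI\Big),\qquad r'=-\Big(\sum_{\lambda'\sim\lambda}P'_{\lambda'}-\frac knI\Big).$$

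We claim that some $\omega\in H^0(K(-x-y))$ has first derivatives $\alpha$ at $x$ and $\beta$ at $y$ not both zero. Otherwise $2x+2y$ is special and $h^0(\Oo(2x+2y))=h^0(\Oo(x+y))+2$. By Clifford's theorem $h^0(\Oo(x+y))=1$, and $\Oo(2x+2y)$ is $K$ or, for hyperelliptic $X$, is $G^2$. This happens for only finitely many $(x,y)$.

Let $u_1$ be any section of $\End(E)(x+y)$, with residues $r_1,r_1'$. The residue theorem for $\tr(uu_1)\,\omega$ gives
\begin{equation}\label{two}
\alpha\tr(rr_1)+\beta\tr(r'r'_1)=0.
\end{equation}
For $u_1=u$ this reads $\alpha c^2(n-1)+\beta k(n-k)=0$, so $\alpha\neq0$. Exchanging the roles of $x$ and $y$ gives $\beta\neq0$, and hence $c\neq0$.

Now take $r_1\in N_x$ and $r'_1=0$ in \eqref{two}. We find $P_\lambda\in N_x^\perp=W_x$. By Lemma \ref{jordan}, $W_x=\End(E_x)$. So the $P_\lambda$ span $\End(E_x)$ as $\phi$ and $\lambda$ vary, and \eqref{rel} shows that $V_0(-y)\subset V_0(-x)$. By symmetry the two spaces are equal. This contradicts the hypothesis on $\gamma$.
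\end{proof}

We can now conclude. Since $\Yy_\Omega$ is a non-empty open subset of a vector bundle over $\Omega$, the group $\Pic(\Yy)$ is generated by the pull-back of $\Pic(\PP(E)\times\PP(E))$ and by the prime divisors contained in $\Yy\setminus\Yy_\Omega$. The group $\Pic(\PP(E)\times\PP(E))$ is generated by $\Pic(X\times X)$ and the tautological classes of the two factors.

Let $S$ be the generic spectral curve, over $\Bbbk=\CC(V)$. The restriction $\Pic(\Yy)\to\Pic(S\times_\Bbbk S)$ is surjective. A prime divisor which is not horizontal restricts to zero or to a pull-back from one factor. A horizontal prime divisor in $\Yy\setminus\Yy_\Omega$ lies over a curve $D\subset X\times X$, by Proposition \ref{moving}. By Proposition \ref{fixed}, it is a rational combination of the pull-back of $D$ and the diagonal of $\Ss$. So $\Pic(S\times_\Bbbk S)\otimes\mathbb{Q}$ is spanned by the pull-backs from the two factors, the pull-backs from $X\times X$, and the diagonal.

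Let these classes act on $\Jac(S)$ as correspondences, and thereby on
$$H^0(K_S)=\pi^*H^0(K)\oplus\ker\pi_*,$$
where $\pi_*$ is the trace. Pull-backs from a factor act as zero. The action of a pull-back from $X\times X$ factors through $\pi_*$. The diagonal acts as the identity. Every endomorphism of $\Jac(S)$ defined over $\Bbbk$ has a non-zero multiple induced by a divisor on $S\times_\Bbbk S$: represent it by a divisor over a finite Galois extension and add the conjugates. Hence every such endomorphism acts on $\ker\pi_*$ as a scalar.

Apply this to the endomorphism of Lemma \ref{abelian}, whose kernel on $H^0(K_S)$ is $T_\phi$. By \eqref{contains}, $T_\phi$ contains the non-zero element $\lambda-\frac1n\pi^*\pi_*\lambda$ of $\ker\pi_*$. The scalar is therefore zero, so $\ker\pi_*\subset T_\phi$. With \eqref{contains} this gives $T_\phi=H^0(K_S)$. Thus $h_V$ is dominant. This contradiction proves $iii)$ and the theorem. \qed

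\section{Proof of Corollary \ref{cor}}

The second assertion follows from Theorem \ref{main} and Proposition \ref{rigid}, since a Higgs field with integral spectral curve preserves no non-zero proper subbundle.

For the first assertion, we show that (a) implies $n\geq g+1$. Let $p:A\to A_0$ be a stable quotient of minimal slope, and $i:B_0\to B$ a stable subbundle of maximal slope. Then $\dim\Hom(A,A_0)\leq\rk A$ and $\dim\Hom(B_0,B)\leq\rk B$. Since $E$ is stable, $\mu(A_0)<\mu(B_0)$, so $\dim\Ext^1(B_0,A_0)\geq g$ by Riemann--Roch. The map $\Ext^1(B,A)\to\Ext^1(B_0,A_0)$ is onto. By (a), so is
$$\Hom(A,A_0)\oplus\Hom(B_0,B)\longrightarrow\Ext^1(B_0,A_0),\qquad(s,t)\longmapsto s\,e\,i-p\,e\,t.$$
Its kernel contains $(p,i)$, so $g\leq n-1$. By Theorem \ref{main}, the conditions of the corollary are sufficient. To see that they are necessary, we exhibit an exceptional stable bundle of rank $n$ whenever one of them fails.

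If $f:X\to C$ is a double cover of an elliptic curve, let $F$ be stable of rank $n$ and degree $1$ on $C$. The bundle $f^*F$ is polystable. It is simple, because $H^0(\End(F)\otimes R^{-1})=0$. So it is stable, and it satisfies (b).

If $X$ is hyperelliptic, choose distinct points $p_0,\dots,p_n$ and let $E$ be the kernel of the sum map $\bigoplus_i\Oo(-p_i)\to\Oo$. It has rank $n$ and degree $-n-1$. A proper subbundle of slope at least $\mu(E)$ has slope at least $-1$. It is then a sum of some of the $\Oo(-p_i)$, none of which lies in $E$. So $E$ is stable. We can also view $E$ as the subsheaf of $\Oo^{\oplus n}$ whose sections take values in a given hyperplane at each $p_i$. A traceless matrix with entries in $H^0(G)$ gives a section of $\End_0(E)\otimes G$ if its value at each $p_i$ preserves that hyperplane. Hence
$$h^0(\End_0(E)\otimes G)\geq2(n^2-1)-(n+1)(n-1)=n^2-1,$$
and (c) holds.

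Finally let $n\geq g+1$, and let $L$ be a line bundle of degree $n-g$, so that $h^1(L^{-1})=n-1$. The universal extension
$$0\longrightarrow\Oo^{\oplus(n-1)}\longrightarrow E\longrightarrow L\longrightarrow0,$$
whose components form a basis of $H^1(L^{-1})$, satisfies (a). Such bundles are familiar from Brill--Noether theory (compare \cite{BGN}), and we check stability directly.

If $E$ is not stable, it has a stable quotient $F$ of rank less than $n$ with $\mu(F)\leq\mu(E)<1$. Non-zero sections of $F$ vanish nowhere, so the image of $\Oo^{\oplus(n-1)}$ in $F$ is a trivial subbundle $\Oo^{\oplus k}$. The quotient $F/\Oo^{\oplus k}$ is a locally free quotient of $L$, so it is $L$ or $0$. In the first case $\deg F=\deg E>0$, so $\mu(F)>\mu(E)$. In the second case there is a map $E\to\Oo$ which is non-zero on $\Oo^{\oplus(n-1)}$, against the linear independence of the components of the extension class. So $E$ is stable. \qed

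\end{document}
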